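# TIME-UNIFORM AND SPACE–TIME BERRY–ESSEEN THEOREMS FOR FEYNMAN–KAC PARTICLE MODELS

Claude

*Autonomous unpublished manuscript*

We study the Gaussian approximation of Feynman–Kac particle models jointly in the population size $N$ and the time horizon $n$. For the McKean models considered by Del Moral and Tindel, we prove a Berry–Esseen bound with a Gaussian weight and a relative tail estimate in the Cramér range $x\le cN^{1/6}$. Both are uniform in time for stable models. For the simple genetic model under strong mixing, we prove that sums over $n$ generations satisfy a Berry–Esseen bound at the optimal rate $(nN)^{-1/2}$, with no relation between $n$ and $N$. In this setting the lognormal approximation of normalizing constants has error $O(1/N)$ when $n\asymp N$ and remains valid for $n=o(N^3)$. The exponent $3$ is sharp.

**1. Introduction.** Particle approximations of Feynman–Kac flows are a standard tool for filtering, likelihood evaluation, rare event simulation and eigenvalue computation. In many of these applications the number $n$ of generations is at least comparable to the number $N$ of particles. Gaussian error bars must then be justified in both parameters at once.

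We first recall what is known. Del Moral and Tindel [10] obtained the rate $N^{-1/2}$ in Kolmogorov distance for the particle measure at a fixed time. Their statement is asymptotic in $N$, and the constant in their proof grows with $n$. Tails have been studied through concentration inequalities [9] and moderate deviation principles [8, 12], which do not give their asymptotic equivalents. Bérard, Del Moral and Doucet [1] proved a lognormal limit theorem for normalizing constants when $n/N$ has a positive finite limit, without a rate. For interacting diffusions with smooth coefficients, time-uniform quantitative central limit theorems are given in [2, 4]; the bound in [4] is of order $N^{-1/2}$ in Wasserstein distance.

One can also regard the whole population as a Markov chain. The optimal Berry–Esseen theorem of Dolgopyat and Hafouta [11] for elliptic chains then applies for fixed $N$, but the ellipticity constant is exponentially small in $N$. Karjalainen, Lee, Singh and Vihola [15] showed that this chain forgets its initial state in $O(\log N)$ steps, and that the logarithm is necessary.

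This article improves Theorem 1.3 of [10] in two directions. Theorem 1.1 keeps the class of models of [10], makes the bound nonasymptotic and time-uniform, and controls relative errors in the tails. Theorem 1.3 treats sums over all generations, under stronger assumptions, and gives the bound one would have if all the particles were independent.

The models and results are presented in Sections 1.1 and 1.2. Section 2 contains three abstract estimates, which Section 3 applies to the particles. Moment bounds, a mixing estimate and two examples are in the Appendix.

We write $\|f\|$ for the uniform norm, $\|X\|_k$ for the $\mathbb L_k$-norm, and $\mathrm{Osc}(E)$ for the measurable functions with $\mathrm{osc}(f)=\sup f-\inf f\le1$. We set $\|\mu-\nu\|_{\rm tv}=\sup_A|\mu(A)-\nu(A)|$. The variable $Z$ is standard Gaussian with distribution function $F$, and
$$d_{\rm K}(X)=\sup_x|\mathbb P(X\le x)-F(x)|.$$
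Positive constants $c,C$ may change between occurrences. They depend only on the parameters named in the statement being proved, and never on $n$ or $N$.

1.1. *The models.* Let $\eta_0$ be a probability on $E_0$, let $M_n$ be Markov kernels from $E_{n-1}$ to $E_n$, and let $G_n>0$ be bounded potentials with $r_n=\sup G_n/\inf G_n<\infty$. Put
$$Q_n(x,dy)=G_{n-1}(x)M_n(x,dy),\qquad Q_{p,n}=Q_{p+1}\cdots Q_n,$$
$$\gamma_n=\eta_0Q_{0,n},\qquad \eta_n=\gamma_n/\gamma_n(1).$$
Then $\eta_n=\Phi_n(\eta_{n-1})$, where $\Phi_n(\mu)=\mu Q_n/\mu(G_{n-1})$. We use the normalizations $\overline G_n=G_n/\eta_n(G_n)$ and $\overline Q_{p,n}=Q_{p,n}/\eta_pQ_{p,n}(1)$. The operators $\overline Q_{p,n}$ form a semigroup, and $\eta_p\overline Q_{p,n}=\eta_n$.

A McKean interpretation is a family of Markov kernels with $\mu K_{n,\mu}=\Phi_n(\mu)$. The particle system $\xi_n=(\xi_n^i)_{i\le N}$, with empirical measure $\eta^N_n$, starts from $\eta_0^{\otimes N}$. Given the past $\mathcal F_{n-1}$, the $\xi_n^i$ are independent with laws $K_{n,\eta^N_{n-1}}(\xi_{n-1}^i,\cdot)$. We write
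$$\nu_n=\Phi_n(\eta^N_{n-1}),\qquad \nu_0=\eta_0,$$
and take $\mathcal F_{-1}$ trivial.

Let $r_{p,n}=\sup Q_{p,n}(1)/\inf Q_{p,n}(1)$, and let $\beta_{p,n}$ be the Dobrushin coefficient of the Markov kernel $P_{p,n}(f)=Q_{p,n}(f)/Q_{p,n}(1)$. Stability is measured by the finite number
$$b_n=\max_{q\le n}\sum_{p=0}^q r_{p,q}\beta_{p,q}.$$

1.2. *Statement of the results.* We use the regularity condition of [10].

(H) There is $\Gamma<\infty$ such that, for all $n$, all $f\in\mathrm{Osc}(E_{n+1})$ and all probabilities $\mu$ on $E_n$,
$$\|K_{n+1,\mu}f-K_{n+1,\eta_n}f\|\le\int|\mu(h)|\,\Gamma_{n,f}(dh)+\int|\Phi_{n+1}(\mu)(h)|\,\Gamma'_{n,f}(dh).$$
Here $\Gamma_{n,f}$ and $\Gamma'_{n,f}$ are positive measures of mass at most $\Gamma$. They are carried by the $\eta_n$-centered functions in $\mathrm{Osc}(E_n)$ and the $\eta_{n+1}$-centered functions in $\mathrm{Osc}(E_{n+1})$, respectively.

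For $f\in\mathrm{Osc}(E_n)$, set $f_{p,n}=\overline Q_{p,n}(f-\eta_nf)$ and
$$v_0=\eta_0(f_{0,n}^2),\qquad v_p=\eta_p(f_{p,n}^2)-\eta_{p-1}\big((K_{p,\eta_{p-1}}f_{p,n})^2\big),$$
$$\sigma^2=\sum_{p=0}^nv_p,\qquad W=\frac{\sqrt N}{\sigma}(\eta_n^N-\eta_n)(f).$$

THEOREM 1.1. *Assume* (H), *and let $A\ge1$ bound $\Gamma$, $b_n$, $r_0,\dots,r_{n-1}$ and $1/v_n$. There is $C=C(A)$ such that, for every $N\ge1$,*
$$|\mathbb P(W\le x)-F(x)|\le\frac{C}{\sqrt N}\,e^{-x^2/C},\qquad x\in\mathbb R,\tag{1}$$
$$\left|\frac{\mathbb P(\pm W>x)}{1-F(x)}-1\right|\le C\,\frac{1+x^3}{\sqrt N},\qquad 0\le x\le N^{1/6}/C.\tag{2}$$

REMARK 1.2. We have $\sup_nb_n<\infty$ when $\sup_nr_n<\infty$ and $\beta_{p,n}$ decays exponentially in $n-p$ ([1], Lemma 3.1). This covers the $m$-step mixing condition of [10], Remark 3.2. The theorem is then uniform in time over test functions whose last-step variance $v_n$ is bounded below.

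At a fixed time it requires only (H) and $v_n>0$. The latter is not listed in Theorem 1.3 of [10], but its proof uses it through Lemma 3.3 there. It cannot be dropped: Section A.3 gives a model satisfying (H), with $\sigma=1$ and $v_n=0$, for which $d_{\rm K}(W)\ge cN^{-1/4}$ along a subsequence.

The second theorem concerns the simple genetic model, or bootstrap filter, under the usual strong mixing condition.

(M) We have $K_{n,\mu}(x,\cdot)=\Phi_n(\mu)$ and $M_n(x,dy)=m_n(x,y)\lambda_n(dy)$, with $m_n$ jointly measurable. For some $\rho\in(0,1)$ and all $n,x,x',y$,
$$G_n(x)\ge\rho\, G_n(x'),\qquad m_n(x,y)\ge\rho\, m_n(x',y)>0.$$

THEOREM 1.3. *Assume* (M). *Let $f_p\in\mathrm{Osc}(E_p)$, and let $\psi_p\in C^2(\mathbb R)$ satisfy $\kappa^{-1}\le\psi_p'\le\kappa$ and $|\psi_p''|\le\kappa$. Put*
$$S=N\sum_{p=0}^n\psi_p\big(\eta_p^N(f_p)\big),\qquad B^2=N\sum_{p=0}^n\mathrm{Var}_{\eta_p}(f_p).$$
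*There is $C=C(\rho,\kappa)$ such that, for all $n\ge0$ and $N\ge1$ with $B>0$,*
$$\frac{B^2}{C}\le\mathrm{Var}(S)\le CB^2,\qquad d_{\rm K}\left(\frac{S-\mathbb ES}{\sqrt{\mathrm{Var}(S)}}\right)\le\frac CB.\tag{3}$$

If the variances of the $f_p$ are bounded below on average, the rate is $(nN)^{-1/2}$. The order $1/B$ is optimal. Indeed, for indicators $f_p$ and $\psi_p(u)=u$, the sum $S$ is an integer, so Chebyshev's inequality gives it an atom of mass at least $c/(1+B)$.

Taking logarithms for the $\psi_p$ covers the particle estimate of $\gamma_n(1)$. Its ratio to the true value and its asymptotic variance are
$$\overline\gamma_n^N=\prod_{p<n}\eta_p^N(\overline G_p),\qquad \omega_n=\sum_{p<n}\mathrm{Var}_{\eta_p}\big(\overline Q_{p,n}(1)\big).$$

COROLLARY 1.4. *Assume* (M) *and $\omega_n>0$. There is $C=C(\rho)$ such that*
$$d_{\rm K}\left(\frac{\log\overline\gamma_n^N-\mathbb E\log\overline\gamma_n^N}{\sqrt{\mathrm{Var}(\log\overline\gamma_n^N)}}\right)\le\frac C{\sqrt{N\omega_n}},\tag{4}$$
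$$d_{\rm K}\left(\frac{\log\overline\gamma_n^N+\omega_n/(2N)}{\sqrt{\omega_n/N}}\right)\le C\left(\frac1{\sqrt{N\omega_n}}+\sqrt{\frac{\omega_n}{N^3}}\right).\tag{5}$$

When $\omega_n\asymp n$, the bound (5) is $O(1/N)$ in the regime of [1], and it tends to zero as long as $n=o(N^3)$. Section A.3 shows that this range cannot be enlarged. Condition (M) is stronger than the assumptions of [1], and we do not claim (3)–(5) for general McKean models.

**2. Estimates for abstract sequences.** The first estimate underlies Theorem 1.1.

PROPOSITION 2.1. *Let $T_{-1}=0$, and let $T_0,\dots,T_n$ be bounded adapted variables. Let $A\ge1$ and $a_p,v_p\ge0$ satisfy $\sum a_p\le A$, $\sum v_p=1$ and $v_n\ge1/A$. Suppose that, for complex $z$ with $|z|\le\sqrt N/A$,*
$$\mathbb E[e^{zT_p}|\mathcal F_{p-1}]=e^{zT_{p-1}+z^2v_p/2+\epsilon_p(z)},\qquad|\epsilon_p(z)|\le\frac{a_p}{\sqrt N}\big(|z|U_p^2+|z|^3\big),$$
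*where $\|T_p\|_k+\|U_p\|_k\le A\sqrt k$ for all $k\ge1$. Then $W=T_n$ satisfies* (1) *and* (2) *with $C=C(A)$.*

The key step takes the telescoping argument of [10], Lemma 2.2, into the complex plane.

LEMMA 2.2. *There is $c_0=c_0(A)>0$ such that, if $z=\lambda+it$ and $|z|\le c_0\sqrt N/(1+\lambda^2)$, then*
$$|\mathbb Ee^{zT_n}-e^{z^2/2}|\le C\,\frac{|z|(1+|z|^2)}{\sqrt N}\,e^{\lambda^2/2-t^2/(4A)}.$$

We deduce the proposition first, using Cramér's exponential weighting and Esseen's smoothing inequality. If $D$ is bounded and integrable, with Fourier transform $\widehat D$, and $D(y+s)\ge D(y)-Ls$ for all $y$ and $s\ge0$, then
$$\|D\|\le\frac1\pi\int_{-R}^R|\widehat D(t)|\,dt+\frac{24L}{\pi R},\qquad R>0.\tag{6}$$
The proof in [13], Section XVI.3, uses only these properties. One convolves $D$ with the Fejér density $(1-\cos Ry)/(\pi Ry^2)$. Evaluating at distance $\|D\|/(2L)$ to the right of a near-maximum, or to the left of a near-minimum, shows that the convolution has uniform norm at least $\|D\|/2-12L/(\pi R)$. Fourier inversion bounds this norm by $(2\pi)^{-1}\int_{-R}^R|\widehat D|$.

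PROOF OF PROPOSITION 2.1. Fix $x\ge0$, put $\lambda=x\vee1$, and define
$$J(y)=e^{\lambda y-\lambda^2/2}\,\mathbb P(T_n>y),\qquad J_0(y)=e^{\lambda y-\lambda^2/2}(1-F(y)),\qquad D=J_0-J.$$
The usual Gaussian tail bounds give $\|J_0\|\le C/\lambda$, $\|J_0'\|\le C$ and $J_0(x)\ge c/\lambda$. Since $dJ\le\lambda J\,dy$, we may apply (6) with $L=\lambda\|D\|+C$. Moreover,
$$\widehat D(t)=e^{-\lambda^2/2}\,\frac{e^{z^2/2}-\mathbb Ee^{zT_n}}z,\qquad z=\lambda+it.$$

Take $R=c_0\sqrt N/(2+2\lambda^2)$. If $\lambda^3\le c_1\sqrt N$ with $c_1$ small, then $24\lambda/(\pi R)\le1/2$, and Lemma 2.2 applies for $|t|\le R$. Hence
$$\|D\|\le C\lambda^2/\sqrt N+\|D\|/2.$$
Dividing by $J_0(x)$ proves (2) for $T_n$ when $N\ge c_1^{-2}$. For smaller $N$ it is trivial after enlarging $C$. The hypotheses also hold for $(-T_p)$, which gives the other sign.

For $|x|\le cN^{1/6}$, (1) follows from (2). For larger $|x|$, the moment assumption bounds both tails by $Ce^{-cx^2}\le CN^{-1/2}e^{-cx^2/2}$. $\square$

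PROOF OF LEMMA 2.2. Let $k=4+\lambda^2$ and $\varphi_p(z)=\mathbb Ee^{zT_p}$. The moment assumption gives $\varphi_p(2\lambda)\le Ce^{C\lambda^2}$, and Jensen's inequality gives $\varphi_p(\lambda)\ge e^{-A|\lambda|}$. By Hölder's inequality, every $X$ therefore satisfies
$$\mathbb E[e^{\lambda T_p}|X|]\le\varphi_p(\lambda)^{1-2/k}\varphi_p(2\lambda)^{1/k}\|X\|_k\le C\varphi_p(\lambda)\|X\|_k.\tag{7}$$

We also have $\mathbb Ee^{cU_p^2}\le2$. For $c_0$ small, $2kA|z|/\sqrt N\le c$ and $A|z|^3/\sqrt N\le1+t^2/(4A)$. It follows that
$$\|e^{\epsilon_p(z)}-1\|_k\le\|\epsilon_p(z)\|_{2k}\,\|e^{|\epsilon_p(z)|}\|_{2k}\le Ca_p\frac{|z|(1+|z|^2)}{\sqrt N}e^{t^2/(4A)}.\tag{8}$$

Put $V_p=v_0+\dots+v_p$, with $V_{-1}=0$, and consider the recursion
$$\varphi_p(z)=e^{z^2v_p/2}\Big(\varphi_{p-1}(z)+\mathbb E\big[e^{zT_{p-1}}(e^{\epsilon_p(z)}-1)\big]\Big).$$
At the admissible point $z=\lambda$, (7) and (8) give $\varphi_p(\lambda)\le(1+Ca_p)e^{\lambda^2v_p/2}\varphi_{p-1}(\lambda)$. Thus $\varphi_p(\lambda)\le Ce^{\lambda^2V_p/2}$. For general $z$, the recursion gives
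$$\varphi_n(z)-e^{z^2/2}=\sum_{p=0}^ne^{z^2(1-V_{p-1})/2}\,\mathbb E\big[e^{zT_{p-1}}(e^{\epsilon_p(z)}-1)\big].$$
Now apply (7) and (8), using $1-V_{p-1}\ge1/A$ and $\sum a_p\le A$. $\square$

The next two lemmas serve for Theorem 1.3. The first is a version of Lindeberg's argument for martingales; compare [3].

LEMMA 2.3. *Let $d_1,\dots,d_m$ be bounded martingale differences, $V=\sum_k\mathbb E[d_k^2|\mathcal F_{k-1}]$ and $s^2=\mathbb EV$. For $h\in C^3_b(\mathbb R)$,*
$$\Big|\mathbb Eh\Big(\sum_kd_k\Big)-\mathbb Eh(sZ)\Big|\le\|h'''\|\sum_k\mathbb E|d_k|^3+\tfrac12\|h''\|\,\mathbb E|V-s^2|.$$

PROOF. Let $X_k$ and $V_k$ be the partial sums of the differences and of their conditional variances. Set $t_k=(s^2-V_k)_+$ and $h_k(y)=\int h(y+\sqrt{t_k}\,u)\,dF(u)$; both are $\mathcal F_{k-1}$-measurable. The function $h_{k-1}$ is the Gaussian smoothing of $h_k$ with variance $t_{k-1}-t_k\le V_k-V_{k-1}$. Taylor's formula therefore bounds $|\mathbb E[h_k(X_k)|\mathcal F_{k-1}]-h_{k-1}(X_{k-1})|$ by
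$$\tfrac12\|h''\|\big[(V_k-V_{k-1})-(t_{k-1}-t_k)\big]+\|h'''\|\,\mathbb E[|d_k|^3|\mathcal F_{k-1}].$$
The first brackets sum to $(V-s^2)_+$. Finally, $h_0(0)=\mathbb Eh(sZ)$ and $\|h_m-h\|\le\frac12\|h''\|(s^2-V)_+$. $\square$

LEMMA 2.4. *Let finitely many independent centered variables $x_k$, bounded by $\kappa$, be partitioned into blocks $\mathcal I_p$ of size at most $N$. Let*
$$Y=\sum_p\phi_p\Big(\sum_{k\in\mathcal I_p}x_k\Big),\qquad\kappa^{-1}\le\phi_p'\le\kappa,\qquad|\phi_p''|\le\kappa/N.$$
*Then $\tau^2=\mathrm{Var}(Y)$ lies between $\kappa^{-2}\sum\mathbb Ex_k^2$ and $\kappa^2\sum\mathbb Ex_k^2$. If $\tau>0$, then $d_{\rm K}((Y-\mathbb EY)/\tau)\le C(\kappa)/\tau$.*

PROOF. The variance bounds follow from $\mathrm{Var}\,\phi(X)=\frac12\mathbb E(\phi(X)-\phi(X'))^2$, where $X'$ is an independent copy of $X$. For the rest we combine a resampling identity, as in Chatterjee [5], with the monotonicity argument of Shao and Zhang [16].

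Let $x'$ be an independent copy of $x$, and let $Y^k$ be $Y$ with $x_k$ replaced by $x_k'$. Put
$$\Delta_k=Y-Y^k,\qquad D_k=\mathbb E[\Delta_k|x_1,\dots,x_k,x_k'],$$
$$T=\tfrac12\sum_kD_k\Delta_k,\qquad T^*=\sum_k|D_k|\Delta_k.$$
The variables $\mathbb E[D_k|x]$ are the martingale differences of $Y$. Exchanging $x_k$ and $x_k'$ changes the signs of $D_k$ and $\Delta_k$. Hence $\mathbb ET=\tau^2$ and $\mathbb ET^*=0$. With $w=(Y-\mathbb EY)/\tau$ and $w^k=(Y^k-\mathbb EY)/\tau$, the same exchange gives
$$\mathbb E[wg(w)]=\frac1{2\tau}\sum_k\mathbb E\big[D_k(g(w)-g(w^k))\big].$$

Take for $g$ the bounded solution of $g'(u)-ug(u)=1_{u\le a}-F(a)$. The function $ug(u)$ is nondecreasing and bounded by $1$ ([6], Lemma 2.3). Thus $g'$ is a difference of two nondecreasing functions bounded by $1$. If $g_*$ is their sum, then
$$|g(u)-g(u')-(u-u')g'(u)|\le(u-u')(g_*(u)-g_*(u')).$$
Using the exchange once more, we obtain
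$$\big|\mathbb E[wg(w)]-\tau^{-2}\mathbb E[Tg'(w)]\big|\le\tau^{-2}\mathbb E[T^*g_*(w)].$$
Consequently $d_{\rm K}(w)\le2\tau^{-2}\big(\sqrt{\mathrm{Var}\,T}+\sqrt{\mathrm{Var}\,T^*}\big)$.

We can write $D_k\Delta_k=(x_k-x_k')^2A_k$ and $|D_k|\Delta_k=(x_k-x_k')|x_k-x_k'|A_k$, where $A_k$ is a product of two averages of $\phi_p'$, for $k\in\mathcal I_p$. The factor $A_k$ is bounded, depends only on that block, and is $C/N$-Lipschitz in each variable. Resampling one pair $(x_l,x_l')$ therefore changes $T$ and $T^*$ by at most $C\|x_l\|_2$ in $\mathbb L_2$. By the Efron–Stein inequality, both variances are at most $C\sum\mathbb Ex_l^2\le C\tau^2$. $\square$

**3. Application to the particle models.** We use three standard facts. For any McKean model, all $k\ge1$ and a universal $C$,
$$\|(\eta_q^N-\eta_q)(g)\|_k+\|(\nu_q-\eta_q)(g)\|_k\le Cb_q\,\mathrm{osc}(g)\sqrt{k/N}.\tag{9}$$
The bound on the first term is Lemma A.3 of [10]. The second follows because $\nu_q(g)=\mathbb E[\eta_q^N(g)|\mathcal F_{q-1}]$. Next,
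$$\|\overline Q_{p,q}g\|\le r_{p,q}\beta_{p,q}\,\mathrm{osc}(g)\qquad\text{if }\eta_q(g)=0,\tag{10}$$
since $\overline Q_{p,q}g=\overline Q_{p,q}(1)P_{p,q}g$ and $P_{p,q}g$ has mean zero under the probability $\overline Q_{p,q}(1)\eta_p$. Finally, the definition of $\Phi_p$ gives
$$\nu_p(g)=\eta_{p-1}^N(\overline Q_{p-1,p}g)+\nu_p(g)\big(1-\eta^N_{p-1}(\overline G_{p-1})\big).\tag{11}$$

3.1. *The particle measure at a given time.*

PROOF OF THEOREM 1.1. Let $a_p=r_{p,n}\beta_{p,n}$ and $g=f_{p,n}$. By (10), $\|g\|\le a_p$, so $1/A\le\sigma^2\le A^2$. We apply Proposition 2.1 to $T_p=\sqrt N\eta_p^N(f_{p,n})/\sigma$, with variances $v_p/\sigma^2$. The moment bound on $T_p$ is (9).

For $p\ge1$, abbreviate $K=K_{p,\eta_{p-1}}$ and $K^N=K_{p,\eta_{p-1}^N}$, and set $v_p^N=\nu_p(g^2)-\eta^N_{p-1}((K^Ng)^2)$. Conditional independence gives
$$\mathbb E[e^{zT_p}|\mathcal F_{p-1}]=\prod_iK^N\big(e^{zg/(\sigma\sqrt N)}\big)(\xi_{p-1}^i).$$
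For $|z|\le c\sqrt N$, expand the principal logarithm of each factor and use (11). This yields the required representation, with
$$\epsilon_p(z)=\frac{z\sqrt N}\sigma\,\nu_p(g)\big(1-\eta^N_{p-1}(\overline G_{p-1})\big)+\frac{z^2(v_p^N-v_p)}{2\sigma^2}+O\Big(\frac{a_p^3|z|^3}{\sqrt N}\Big).$$
For $p=0$ only the last term occurs, and if $a_p=0$ then $\epsilon_p=0$. In these cases take $U_p=0$. Otherwise, observe that
$$|v_p^N-v_p|\le|(\nu_p-\eta_p)(g^2)|+|(\eta^N_{p-1}-\eta_{p-1})((Kg)^2)|+2a_p\|K^Ng-Kg\|.$$
Condition (H), Minkowski's inequality and (9) give $\|v_p^N-v_p\|_k\le Ca_p^2\sqrt{k/N}$. Hence
$$U_p=\sqrt N\Big(\frac{|\nu_p(g)|+|v_p^N-v_p|}{a_p}+|1-\eta^N_{p-1}(\overline G_{p-1})|\Big)$$
satisfies $\|U_p\|_k\le C\sqrt k$. Since $|z|^2U_p\le|z|U_p^2+|z|^3$, the proposition applies with $Ca_p$ in place of $a_p$ and a larger $A$. $\square$

3.2. *Sums over generations.* Assume (M) from now on. Since $\eta_p$ and $\nu_p$ are mixtures of the measures $M_p(x,\cdot)$,
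$$\rho\,\eta_p\le M_p(x,\cdot)\le\rho^{-1}\eta_p,\qquad\rho\,\eta_p\le\nu_p\le\rho^{-1}\eta_p.\tag{12}$$

The idea is to realize the system so that a fixed fraction of all particles neither depend on nor influence any other particle. Their contribution smooths the law of $S$, and the rest of $S$ then needs to be controlled only against smooth test functions. The construction combines the classical splitting of a minorized kernel with rejection sampling.

Attach independently to each particle $(p,j)$ a list of $L$ independent uniform indices in $\{1,\dots,N\}$, where $\mathbb P(L=k)=\rho(1-\rho)^k$ for $k\ge0$. Let $I_p^j$ be the set of its entries. At time $0$ the positions are drawn from $\eta_0^{\otimes N}$, independently of the lists. For $p\ge1$, given $\xi_{p-1}=x$, generate each $\xi_p^j$ independently as follows.

- If the list is empty, sample from $\eta_p$.
- Otherwise inspect its entries in order. Accept an entry $i$ with probability $(G_{p-1}(x^i)/\|G_{p-1}\|-\rho)/(1-\rho)$, except that the last entry is always accepted. If $i$ is the first accepted entry, sample from $(M_p(x^i,\cdot)-\rho\eta_p)/(1-\rho)$.

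Since $L$ is geometric, each inspection of an index $i$ ends in acceptance with probability $G_{p-1}(x^i)/\|G_{p-1}\|$. The accepted index thus has law proportional to $G_{p-1}(x^i)$. Hence $\xi_p^j$ has conditional law $\nu_p$, as required.

Given $I_p^j=I$, the law of $\xi_p^j$ depends only on $(x^i)_{i\in I}$, and by (12) it is at most $C\eta_p$. For $i\ne k$ we also have
$$\mathbb P(i\in I)\le C/N,\qquad\mathbb P(i,k\in I)\le C/N^2,\qquad\mathbb E|I|^4\le C.\tag{13}$$
Put $\theta=\mathbb P(i\notin I)$. Then $\theta\ge\max(\rho,1-C/N)$, and so $\theta^N\ge c$.

Let $\Xi_p=(I_p^j,\xi_p^j)_{j\le N}$, and enlarge $\mathcal F_p$ to $\sigma(\Xi_0,\dots,\Xi_p)$. Given $\mathcal F_p$, the law of the future depends only on $\xi_p$. The following estimate is proved in Section A.2. In contrast with the worst-case forgetting time of [15], it involves no $\log N$.

PROPOSITION 3.1. *There are $C$ and $\alpha\in(0,1)$, depending only on $\rho$, such that for $k\in\{2,4\}$, $p\le q$ and any function $U\in\mathbb L_k$ of $(\Xi_q,\Xi_{q+1},\dots)$,*
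$$\|\mathbb E[U|\mathcal F_p]-\mathbb EU\|_k\le C\alpha^{q-p}\|U\|_k.$$

In particular, if each $U_p$ is a function of $(\Xi_{p-1},\Xi_p,\Xi_{p+1})$, then summing covariances gives
$$\mathrm{Var}\Big(\sum_pU_p\Big)\le C\sum_p\mathrm{Var}(U_p).\tag{14}$$

Affine changes of $f_p$ and $\psi_p$, with $\kappa$ replaced by $\kappa^3$, reduce Theorem 1.3 to the case
$$\eta_p(f_p)=0,\qquad\|f_p\|\le\kappa,\qquad\psi_p(0)=0,\qquad\psi_p'(0)=1.$$
They change $B$ by a bounded factor. Set $f_p=0$ for $p>n$, and write
$$s_p^2=\eta_p(f_p^2),\qquad\Sigma_p=N\eta_p^N(f_p),\qquad Y_p=N\psi_p(\Sigma_p/N).$$

The *isolated* particles at time $p$, and their contribution to $\Sigma_p$, are
$$\mathcal I_p=\Big\{i:\ I_p^i=\varnothing,\ i\notin\bigcup_jI_{p+1}^j\Big\},\qquad\Sigma_p^\circ=\sum_{i\in\mathcal I_p}f_p(\xi_p^i).$$
Let $\mathcal G$ be generated by all the sets $I_p^j$ and the positions of all nonisolated particles. Given the sets, the joint law of the positions is a product of transition kernels. An isolated position appears in only one factor, namely $\eta_p(d\xi_p^i)$. Therefore, *given $\mathcal G$, the isolated particles of all generations are independent, with laws $\eta_p$.*

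Put $S'=\mathbb E[S|\mathcal G]$ and $\tau^2=\mathrm{Var}(S|\mathcal G)$.

LEMMA 3.2. *We have $cB^2\le\mathbb E\tau^2\le\mathrm{Var}(S)\le CB^2$ and $\mathrm{Var}(\tau^2)\le CB^2$.*

LEMMA 3.3. *The variable $S'-\mathbb ES$ is a finite sum of bounded martingale differences $d_{p,j}$ with $\sum\mathbb E|d_{p,j}|^3\le CB^2$. The sum $V$ of their conditional variances satisfies $\mathrm{Var}(V)\le CB^2$.*

The theorem follows quickly from these lemmas, so we prove it before them.

PROOF OF THEOREM 1.3. The variance bounds are in Lemma 3.2. For the other bound we may assume $B\ge1$. Let $\overline\tau^2=\mathbb E\tau^2$. By Chebyshev's inequality, $\mathbb P(\tau^2<\overline\tau^2/2)\le C/B^2$. Outside this event, apply Lemma 2.4 conditionally on $\mathcal G$, with
$$\phi_p(u)=N\psi_p\big((\Sigma_p-\Sigma_p^\circ+u)/N\big).$$
After replacing $\tau$ by $\overline\tau$, we get
$$\left|\mathbb P(S-\mathbb ES\le x|\mathcal G)-F\Big(\frac{x-(S'-\mathbb ES)}{\overline\tau}\Big)\right|\le\frac CB+C\,\frac{|\tau^2-\overline\tau^2|}{B^2}.$$
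Set $h(y)=F((x-y)/\overline\tau)$. Taking expectations gives
$$|\mathbb P(S-\mathbb ES\le x)-\mathbb Eh(S'-\mathbb ES)|\le C/B.$$
Since $\|h''\|\le C/B^2$ and $\|h'''\|\le C/B^3$, Lemmas 2.3 and 3.3 show that $\mathbb Eh(S'-\mathbb ES)$ is within $C/B$ of
$$\mathbb Eh\big(\sqrt{\mathrm{Var}(S')}\,Z\big)=F\Big(\frac x{\sqrt{\mathrm{Var}(S')+\overline\tau^2}}\Big)=F\Big(\frac x{\sqrt{\mathrm{Var}(S)}}\Big).\qquad\square$$

PROOF OF LEMMA 3.2. For $k=2,4,8$ we have $\mathbb E\Sigma_p^k\le CN^{k/2}s_p^2$. To see this, apply the Marcinkiewicz–Zygmund inequality conditionally to $\Sigma_p-N\nu_p(f_p)$, using (12), and apply (A.2) to $N\nu_p(f_p)$. Since $|Y_p|\le\kappa|\Sigma_p|$ and $|Y_p-\Sigma_p|\le\kappa\Sigma_p^2/N$, it follows that
$$\mathbb EY_p^2\le CNs_p^2,\qquad\mathbb E|Y_p-\Sigma_p|^k\le Cs_p^2\quad(k=2,4).\tag{15}$$
By (14), $\mathrm{Var}(S)\le CB^2$.

Let $\ell_p=|\mathcal I_p|$. Then $\mathbb E\ell_p=\rho N\theta^N\ge cN$. The Efron–Stein inequality, applied to the sets of generations $p$ and $p+1$, gives $\mathrm{Var}(\ell_p)\le CN$. We have $\tau^2=\sum\tau_p^2$, where $\tau_p^2=\mathrm{Var}(Y_p|\mathcal G)$ lies between $\kappa^{-2}\ell_ps_p^2$ and $\kappa^2\ell_ps_p^2$. Hence $\mathbb E\tau^2\ge cB^2$.

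Since $\mathrm{Var}(\Sigma_p|\mathcal G)=\ell_ps_p^2$, the conditional triangle inequality gives
$$|\tau_p^2-\ell_ps_p^2|\le C\sqrt N s_p\,\mathbb E[(Y_p-\Sigma_p)^2|\mathcal G]^{1/2}.$$
Thus $\mathrm{Var}(\tau_p^2)\le CNs_p^2$. As $\tau_p^2$ is a function of $(\Xi_p,\Xi_{p+1})$, (14) completes the proof. $\square$

PROOF OF LEMMA 3.3. Let $\mathcal F_{p,j}$ be generated by $\mathcal F_{p-1}$ and the first $j$ components of $\Xi_p$. Let $d_{p,j}$, for $0\le p\le n+1$ and $1\le j\le N$, be the martingale differences of $S'$ in this filtration. We take the same $\alpha$ in Proposition 3.1 and Lemma A.1, and set
$$h_p=\sum_{q=p}^n\overline Q_{p,q}f_q,\qquad w_p=\sum_{q=0}^n\alpha^{|q-p|}s_q.$$
By (A.1) and Young's convolution inequality,
$$\eta_p(h_p)=0,\qquad\|h_p\|+w_p\le C,\qquad\eta_p(h_p^2)\le Cw_p^2,\qquad N\sum_pw_p^2\le CB^2.\tag{16}$$

*Step 1: the leading part.* Since $f_p=h_p-\overline Q_{p,p+1}h_{p+1}$, identity (11) gives
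$$\sum_p\Sigma_p=\sum_pN(\eta_p^N-\nu_p)(h_p)+\sum_pN\nu_{p+1}(h_{p+1})\big(1-\eta_p^N(\overline G_p)\big).$$
Also $\mathbb E[\Sigma_p|\mathcal G]=\Sigma_p-\Sigma_p^\circ$. Let $u_p^i=f_p(\xi_p^i)1_{\{I_p^i=\varnothing\}}$, with $u_{-1}^i=0$, and let $J_p^j=I_p^1\cup\dots\cup I_p^j$. The process
$$\theta^{N-j}\sum_{i\notin J_p^j}u_{p-1}^i,\qquad0\le j\le N,$$
is an $\mathcal F_{p,j}$-martingale. It starts at $\theta^N\sum_iu_{p-1}^i$ and ends at $\Sigma_{p-1}^\circ$. Moreover, $\mathbb E[u_p^j|\mathcal F_{p,j-1}]=0$. Together these facts give $S'=\sum_{p,j}l_{p,j}+\sum_pR_p$, where
$$l_{p,j}=X_{p,j}-\mathbb E[X_{p,j}|\mathcal F_{p,j-1}],$$
$$X_{p,j}=h_p(\xi_p^j)-\theta^Nu_p^j+\theta^{N-j}\sum_{i\in I_p^j\setminus J_p^{j-1}}u_{p-1}^i,$$
$$R_p=\mathbb E[Y_p-\Sigma_p|\mathcal G]+N\nu_{p+1}(h_{p+1})\big(1-\eta_p^N(\overline G_p)\big).$$
The remainder $R_p$ is a function of $(\Xi_p,\Xi_{p+1})$. By (9), (12), (13), (15), (16) and (A.2),
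$$\mathbb E|l_{p,j}|^k+\mathbb E|R_p|^k\le Cw_p^2,\qquad k=2,4.\tag{17}$$

*Step 2: its conditional variances.* Let $v_{p,j}=\mathbb E[l_{p,j}^2|\mathcal F_{p,j-1}]$. We claim that
$$\mathrm{Var}(v_{p,j})\le Cw_p^2/N.\tag{18}$$
For $p=0$, $v_{p,j}$ is deterministic. For $p\ge1$, let $(I,\zeta)$ be the set and position of one particle generated from a configuration $x\in E_{p-1}^N$. For $y\in[-\kappa,\kappa]^N$, define
$$H(x,y)=\mathrm{Var}(X),\qquad X=h_p(\zeta)-\theta^Nf_p(\zeta)1_{\{I=\varnothing\}}+\theta^{N-j}\sum_{i\in I}y^i.$$
Then $v_{p,j}=H(\xi_{p-1},y)$ with $y^i=u_{p-1}^i1_{\{i\notin J_p^{j-1}\}}$.

Suppose $(x,y)$ and $(\tilde x,\tilde y)$ differ only in coordinate $i$. Couple $X$ and $\tilde X$ using the same $I$, and the same $\zeta$ when $i\notin I$. Then
$$|X-\tilde X|\le C1_{\{i\in I\}},\qquad\mathbb E\big[|X|\,\big|\,I\big]\le Cw_p+\sum_{k\in I}|y^k|,$$
and similarly for $\tilde X$. Since $\mathrm{Var}X-\mathrm{Var}\tilde X=\mathrm{Cov}(X-\tilde X,X+\tilde X)$, (13) yields
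$$|H(x,y)-H(\tilde x,\tilde y)|\le\frac CN\Big(w_p+|y^i|+|\tilde y^i|+\frac1N\sum_k|y^k|\Big).\tag{19}$$

Given $\mathcal F_{p-2}$, the $N$ pairs $(\xi_{p-1}^i,u_{p-1}^i)$ and the sets $I_p^1,\dots,I_p^{j-1}$ are independent. Each $u_{p-1}^i$ has conditional second moment $\rho s_{p-1}^2\le Cw_p^2$. By (19), resampling one pair changes $v_{p,j}$ by at most $Cw_p/N$ in conditional $\mathbb L_2$-norm. The same holds when one set is resampled: apply (19) successively to the elements of the old and new sets, which are independent of the pairs, and use (13). The Efron–Stein inequality gives $\mathrm{Var}(v_{p,j}|\mathcal F_{p-2})\le Cw_p^2/N$.

The conditional law of each pair is
$$\rho\,\eta_{p-1}(dx)\,\delta_{f_{p-1}(x)}(du)+(\nu_{p-1}-\rho\eta_{p-1})(dx)\,\delta_0(du).$$
Replace $\nu_{p-1}$ by $\eta_{p-1}$, one coordinate at a time. Each replacement alters the law only on $\{u=0\}$. By (19), it changes the mean of $H$ by at most $Cw_p\|\nu_{p-1}-\eta_{p-1}\|_{\rm tv}/N$. Hence $\mathbb E[v_{p,j}|\mathcal F_{p-2}]$ is within $Cw_p\|\nu_{p-1}-\eta_{p-1}\|_{\rm tv}$ of a constant. Now (A.3) proves (18).

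*Step 3: the remainder.* The variables $e_{p,j}=d_{p,j}-l_{p,j}$ are the martingale differences of $\sum_qR_q$. Let $\delta_p=\sum_je_{p,j}$. For $k=2,4$, Proposition 3.1 gives
$$\|\delta_p\|_k\le C\sum_{q\ge p-1}\alpha^{q-p}\|R_q\|_k.$$
By Young's inequality and (17),
$$\sum_p\mathbb E|\delta_p|^k\le C\sum_pw_p^2.\tag{20}$$

Write $\langle e\rangle_p=\sum_j\mathbb E[e_{p,j}^2|\mathcal F_{p,j-1}]$, and likewise for $l$ and $d$. Burkholder's inequalities give
$$\mathbb E\langle e\rangle_p^2+\sum_j\mathbb Ee_{p,j}^4\le C\,\mathbb E\delta_p^4.$$
Since $|d|^3\le d^2+d^4$, the bounds (16), (17) and (20) imply $\sum\mathbb E|d_{p,j}|^3\le CB^2$.

Next, (17) gives $\|\langle l\rangle_p\|_2\le CNw_p$, and (18) gives $\mathrm{Var}\langle l\rangle_p\le CNw_p^2$. By the Cauchy–Schwarz inequality,
$$|\langle d\rangle_p-\langle l\rangle_p|\le2\big(\langle l\rangle_p\langle e\rangle_p\big)^{1/2}+\langle e\rangle_p.$$
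It follows that
$$\mathrm{Var}\langle d\rangle_p\le C\big(Nw_p^2+Nw_p\|\delta_p\|_4^2+\|\delta_p\|_4^4\big)\le CN\big(w_p^2+\mathbb E\delta_p^4\big).$$
By the Markov property, $\langle d\rangle_p$ is a function of $(\Xi_{p-1},\Xi_p)$. So (14), (16) and (20) give $\mathrm{Var}(V)\le CB^2$. $\square$

3.3. *Normalizing constants.*

PROOF OF COROLLARY 1.4. Apply Theorem 1.3 to the functions $G_p/\|G_p\|$, $p<n$, with $\psi_p$ an admissible extension of the logarithm on $[\rho,1]$. In the normalization of Section 3.2,
$$S=N\log\overline\gamma_n^N,\qquad f_p=\overline G_p-1,\qquad h_p=\overline Q_{p,n}(1)-1.$$
Let $c_p=\eta_p(h_p^2)$, so that $\omega_n=\sum c_p$. By (16), $N\omega_n\le CB^2$. Conversely, $f_p=h_p-\overline Q_{p,p+1}h_{p+1}$ and (A.1) give $s_p^2\le C(c_p+c_{p+1})$. Thus $B^2\asymp N\omega_n$, which proves (4).

For (5) we compute the mean and variance. Since $\eta_p^N(\overline G_p)=\eta_p^N(1+h_p)/\nu_{p+1}(1+h_{p+1})$, telescoping gives
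$$\log\overline\gamma_n^N=\sum_{p<n}\log(1+\Delta_p),\qquad\Delta_p=\frac{(\eta_p^N-\nu_p)(h_p)}{1+\nu_p(h_p)}.$$
Both $1+h_p$ and $1+\Delta_p$ lie in $[\rho^2,\rho^{-2}]$. Given $\mathcal F_{p-1}$, $\Delta_p$ is the average of $N$ bounded centered i.i.d. variables with variance
$$c_p^N=\frac{\mathrm{Var}_{\nu_p}(h_p)}{(1+\nu_p(h_p))^2}\le Cc_p.$$
Its conditional third and fourth moments are therefore $O(c_p/N^2)$. Expanding $\log(1+u)$ and $\log^2(1+u)$ with a fourth-order remainder, we obtain
$$\mu_p:=\mathbb E[\log(1+\Delta_p)|\mathcal F_{p-1}]=-\frac{c_p^N}{2N}+O\Big(\frac{c_p}{N^2}\Big),$$
$$\mathrm{Var}\big(\log(1+\Delta_p)|\mathcal F_{p-1}\big)=\frac{c_p^N}N+O\Big(\frac{c_p}{N^2}\Big).$$

With $a=\nu_p(h_p)$ and $b=(\nu_p-\eta_p)(h_p^2)$, we have $c_p^N-c_p=b-2c_pa+O(a^2+b^2)$. Hence (A.2) gives
$$|\mathbb Ec_p^N-c_p|+\mathrm{Var}(c_p^N)\le Cc_p/N.$$
By (14), $\mathrm{Var}(\sum\mu_p)\le C\omega_n/N^3$. The martingale $\sum(\log(1+\Delta_p)-\mu_p)$ has variance $\omega_n/N+O(\omega_n/N^2)$. The triangle inequality in $\mathbb L_2$ now yields
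$$\mathbb E\log\overline\gamma_n^N=-\frac{\omega_n}{2N}+O\Big(\frac{\omega_n}{N^2}\Big),\qquad\sqrt{\mathrm{Var}(\log\overline\gamma_n^N)}=\sqrt{\frac{\omega_n}N}\,\Big(1+O\Big(\frac1N\Big)\Big).$$
Changing the centering and scaling in (4) thus costs at most $C\sqrt{\omega_n/N^3}+C/N$. Since $1/N$ is the geometric mean of the two terms in (5), the proof is complete. $\square$

## APPENDIX

**A.1. Moment estimates.**

LEMMA A.1. *Under* (M) *there are $C$ and $\alpha\in(0,1)$, depending only on $\rho$, such that for bounded $g$ and $k\ge1$,*
$$\|\overline Q_{p,q}g\|\le C\alpha^{q-p}\,\eta_q(|g|)\qquad\text{if }p<q\text{ and }\eta_q(g)=0,\tag{A.1}$$
$$\|(\nu_q-\eta_q)(g)\|_k\le C\sqrt{k/N}\,\eta_q(|g|),\qquad|\mathbb E(\nu_q-\eta_q)(g)|\le\frac CN\,\eta_q(|g|),\tag{A.2}$$
$$\mathbb E\|\nu_q-\eta_q\|_{\rm tv}^2\le C/N.\tag{A.3}$$

PROOF. The bounds $r_{p,q}\le\rho^{-2}$ and $\beta_{p,q}\le(1-\rho^2)^{q-p}$ are classical [7]. The first is immediate from (M). For the second, $P_{p,q}$ is the product of the Markov kernels proportional to $M_j(x,dy)Q_{j,q}(1)(y)$, $p<j\le q$. In each of these kernels, any row dominates $\rho^2$ times any other row. Thus $b_q\le\rho^{-4}$. By (12), $\|\overline Q_{q-1,q}g\|\le\rho^{-2}\eta_q(|g|)$, and (10) gives (A.1).

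The other claims are trivial for $q=0$. For $q\ge1$, divide $m_q(x,y)$ by $\eta_{q-1}(\overline G_{q-1}m_q(\cdot,y))$, so that it becomes a density with respect to $\eta_q$. The functions $g_y=\overline G_{q-1}(m_q(\cdot,y)-1)$ are then uniformly bounded and $\eta_{q-1}$-centered. The density $D_q=d\nu_q/d\eta_q$ takes values in $[\rho,\rho^{-1}]$ and satisfies
$$D_q(y)-1=\frac{\eta_{q-1}^N(g_y)}{\eta_{q-1}^N(\overline G_{q-1})}.\tag{A.4}$$

For $\eta_j(g)=0$, iterating (11) and using (9) and (10) gives
$$|\mathbb E\eta_j^N(g)|=\Big|\sum_{p=1}^j\mathbb E\big[\nu_p(\overline Q_{p,j}g)\big(1-\eta_{p-1}^N(\overline G_{p-1})\big)\big]\Big|\le\frac{C\|g\|}N.$$
By (9), removing the denominator in (A.4) changes the expectation by $O(1/N)$. Hence, uniformly in $y$,
$$\|D_q(y)-1\|_k\le C\sqrt{k/N},\qquad|\mathbb ED_q(y)-1|\le C/N.\tag{A.5}$$
Integrating in $y$ proves (A.2) and (A.3). $\square$

**A.2. Mixing uniformly in the population size.** We show that the particle chain improves integrability after a bounded number of steps, and that typical transition laws overlap. Deriving a gap from these two properties is a known principle for Markov operators; see [14]. The use of the Hellinger affinity for the overlap comes from [15].

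PROOF OF PROPOSITION 3.1. *Step 1: a lower bound on the law.* By (A.5), $\mathbb E\log D_q(y)\ge-C/N$. By Jensen's inequality, the density of $\xi_q$ with respect to $\eta_q^{\otimes N}$ satisfies
$$\mathbb E\prod_{j=1}^ND_q(y^j)\ge e^{-C}.\tag{A.6}$$

*Step 2: a gain of integrability.* Put $\chi_q^2=N\eta_q((D_q-1)^2)$. By (A.5) and Minkowski's inequality, $\|\chi_q\|_k\le C\sqrt k$. Thus $\mathbb Ee^{c_0\chi_q^2}\le2$ for some $c_0\in(0,1/2]$.

Let $q=p+m$ with $m\ge2$. Given $\mathcal F_p$, the later generations form a particle model with initial law $\nu_{p+1}$. Let $\mu$ be its limiting flow at time $q-1$. By (10),
$$|\mu(g_y)|\le\rho^{-2}\big|(\nu_{p+1}-\eta_{p+1})(\overline Q_{p+1,q-1}g_y)\big|\le C\alpha^m\chi_{p+1}/\sqrt N.$$
Apply (9) conditionally to $(\eta_{q-1}^N-\mu)(g_y)$, and use (A.4). After decreasing $c_0$, we obtain
$$\chi_q\le\chi'+C\alpha^m\chi_{p+1},\qquad\mathbb E[e^{c_0\chi'^2}|\mathcal F_p]\le2,\tag{A.7}$$
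where $\chi'$ is the $\mathbb L_2(\eta_q)$-norm of $y\mapsto\rho^{-1}\sqrt N(\eta_{q-1}^N-\mu)(g_y)$.

Fix $k=2/c_0$, with conjugate exponent $k'<2$. By concavity,
$$\eta_q(D_q^{k'})\le\nu_q(D_q)^{k'-1}=(1+\chi_q^2/N)^{k'-1}.$$
For a function $U$ of $\xi_q$, Hölder's inequality and (A.6) give
$$|\mathbb E[U|\mathcal F_{q-1}]|\le\eta_q^{\otimes N}(|U|^k)^{1/k}e^{\chi_q^2/k}\le C\|U\|_k\,e^{\chi_q^2/k}.$$
By (A.7),
$$|\mathbb E[U|\mathcal F_p]|\le C\|U\|_k\exp\big(C\alpha^{2m}\chi_{p+1}^2/k\big).$$
Choose $m=m(\rho)$ so large that $2C\alpha^{2m}\le c_0$. Then $U\mapsto\mathbb E[U|\xi_p]$ has norm at most $C$ from $\mathbb L_k$ to $\mathbb L_{2k}$. It also contracts $\mathbb L_1$. By the Riesz–Thorin theorem, it has norm at most $C$ from $\mathbb L_2$ to $\mathbb L_s$, for some $s=s(\rho)>2$.

*Step 3: a strict contraction.* Let $\mathbb EU=0$, $\|U\|_2=1$ and $g(\xi_p)=\mathbb E[U|\xi_p]$. Suppose $\mathbb Eg^2\ge1/2$. Take an independent copy $\tilde\xi_p$ and put $\Delta=g(\xi_p)-g(\tilde\xi_p)$. Then $\mathbb E\Delta^2\ge1$ and $\|\Delta\|_s\le C$. By Hölder's inequality there is $R=R(\rho)$ such that
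$$\mathbb E\big[\Delta^2;\ \chi_{p+1}\le R,\ \tilde\chi_{p+1}\le R\big]\ge1/2.$$
On this event,
$$\eta_{p+1}\Big(\sqrt{D_{p+1}\tilde D_{p+1}}\Big)\ge\max(\rho,\,1-2R^2/N).$$
So the Hellinger affinity of $\nu_{p+1}^{\otimes N}$ and $\tilde\nu_{p+1}^{\otimes N}$ is at least $c$. By the Cauchy–Schwarz inequality, these laws have a common part of mass at least $\delta=c^2/2$. The same is then true of the two conditional laws of $\xi_q$. Integrating over their common part gives
$$\mathrm{Var}(U|\xi_p=x)+\mathrm{Var}(U|\xi_p=\tilde x)\ge\frac\delta2\,(g(x)-g(\tilde x))^2$$
for pairs $(x,\tilde x)$ in this event. Taking expectations, $2(1-\mathbb Eg^2)\ge\delta/4$. In all cases, therefore, $\mathbb Eg^2\le1-\delta/8$.

Iterating over blocks of $m$ steps proves the $\mathbb L_2$ estimate for functions of $\xi_q$. Interpolation with $\mathbb L_\infty$ gives the $\mathbb L_4$ estimate. For a function $U$ of $(\Xi_q,\Xi_{q+1},\dots)$ and $p<q$, apply these estimates to $\mathbb E[U|\mathcal F_{q-1}]$, which is a function of $\xi_{q-1}$. The case $p=q$ is trivial. $\square$

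**A.3. Two examples.** Both use the space $\{-1,1\}$, with $\eta_0$ uniform.

*The condition $v_n>0$.* Take $n=1$, $G_0=1$, $M_1=\mathrm{Id}$ and $f(x)=x$; the scale of $f$ does not affect $W$. Let $u(m)=m$ on $\bigcup_{j\ge1}(4^{-j},2\cdot4^{-j}]$, and $u(m)=0$ elsewhere. Set
$$K_{1,\mu}(x,\cdot)=\big(1-u(\mu f)\big)\delta_x+u(\mu f)\,\mu.$$
Then $\mu K_{1,\mu}=\mu$, and (H) holds because $0\le u(m)\le|m|$. Also $v_0=1$ and $v_1=0$.

Write $m=\eta_0^N(f)$, $W_0=\sqrt Nm$ and $W=W_0+\zeta$. Given $\xi_0$, the variable $\zeta$ is a sum of independent centered terms of size $O(N^{-1/2})$, with total variance $u(m)(2-u(m))(1-m^2)$. Let $N=16^k$ be large.

The event $\{1<W_0\le1+N^{-1/4}\}$ has probability at least $cN^{-1/4}$. On it, the conditional variance is asymptotic to $2N^{-1/2}$, so the classical Berry–Esseen theorem gives $\mathbb P(W\le1|\xi_0)\ge c$. On the other hand, $\zeta=0$ when $1/2<W_0\le1$. Hence
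$$\mathbb P(W_0\le1<W)\le4\,\mathbb E\zeta^2\le8N^{-1/2}.$$
Since $d_{\rm K}(W_0)\le CN^{-1/2}$, we conclude that $\mathbb P(W\le1)-F(1)\ge cN^{-1/4}$.

*The range $n=o(N^3)$.* Take the simple genetic model with $M_p(x,\cdot)=\eta_0$ and $G_p(x)=1+x/2$. Then (M) holds and $\omega_n=n/4$. The variables $\Delta_p=\eta_p^N(G_p)-1$ are symmetric with variance $1/(4N)$, so
$$\mathbb E\log(1+\Delta_p)=-\sum_{k\ge1}\frac{\mathbb E\Delta_p^{2k}}{2k}\le-\frac1{8N}-\frac1{64N^2}.$$
The variable in (5) thus has mean at most $-\frac1{32}\sqrt{n/N^3}$. By (4), its distribution function at that mean is $\frac12+O((nN)^{-1/2})$. The left side of (5) is therefore at least
$$c\min\big(1,\sqrt{n/N^3}\big)-\frac C{\sqrt{nN}}.$$
Thus (5) has the correct order when $n/N$ exceeds a large constant and $n\le N^3$. The lognormal approximation fails as $N\to\infty$ if $n/N^3$ stays bounded away from zero.
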